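\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\bK}{\mathbf K}
\newcommand{\sA}{\mathsf A}
\newcommand{\dD}{\mathrm d}
\newcommand{\LLL}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\title{Diffusive limit of the Vlasov-Poisson-Fokker-Planck model:\\
optimal rate, globally in time, for large and rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
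\maketitle

\begin{abstract}
We prove that the Vlasov-Poisson-Fokker-Planck model converges to its drift-diffusion limit at the optimal rate $\eps$ in a weighted $L^2$ space. The initial data may be large and ill-prepared, and no regularity is required. The estimate is global in time on $\T^d$ for all $d$, where the error also decays exponentially, and on $\R^d$ for $d\geq3$. In dimension $d\leq3$ we only assume a bound in the weighted $L^2$ space. In higher dimension we need a weighted $L^p$ bound with $p>2d/3$, or a Gaussian upper bound with amplitude in $L^p$ and $p>d/2$. Examples show that the result fails for $p<\max(2,d/2)$.
\end{abstract}

\section{Introduction}

\subsection{Physical model and motivation}
Consider electrons which repel each other and collide with a fixed background of ions. Positions lie in $\K^d$, where $\K$ is $\R$ or $\T=\R/\mathbb Z$, and velocities lie in $\R^d$. In the diffusive scaling, the electron distribution $f^\eps(t,x,v)$ solves the Vlasov-Poisson-Fokker-Planck (VPFP) model
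\begin{equation}\label{VPFP}
\left\{
\begin{aligned}
&\partial_tf^\eps+\frac1\eps\,v\cdot\nabla_xf^\eps+\frac1\eps\,E^\eps\cdot\nabla_vf^\eps=\frac1{\eps^2}Lf^\eps,
\qquad Lf=\nabla_v\cdot(vf+\nabla_vf),\\
&E^\eps=-\nabla\phi^\eps,\qquad-\Delta\phi^\eps=\rho^\eps-\rho_i,\qquad\rho^\eps=\int_{\R^d}f^\eps\,\dD v .
\end{aligned}\right.
\end{equation}
The initial datum $f_0^\eps$ is a probability density. The ion density $\rho_i\geq0$ belongs to $L^1\cap L^\infty(\K^d)$ and has mass one when $\K=\T$. We ask how accurately, for how long and for which data \eqref{VPFP} is described by a macroscopic equation when $\eps$ is small.

\subsection{Formal derivation}
Collisions drive $f^\eps$ towards $\rho^\eps\cM$, where $\cM(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. To find the limit of $\rho^\eps$ we use the variable $x+\eps v$, as in \cite{Blaustein,ChoiTse}. Set
\[
\Pi g(x)=\int_{\R^d}g(x-\eps v,v)\,\dD v ,
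\]
and let $g$ solve the field-free equation with a source
\begin{equation}\label{free}
\partial_tg+\frac1\eps\,v\cdot\nabla_xg-\frac1{\eps^2}Lg=-\frac1\eps\,\nabla_v\cdot Q .
\end{equation}
Testing \eqref{free} against functions of $x+\eps v$ gives the exact relation
\begin{equation}\label{heat}
\partial_t\Pi g-\Delta\Pi g=-\nabla\cdot\Pi Q .
\end{equation}
Now take $g=f^\eps$ and $Q=E^\eps f^\eps$. As $\eps\to0$, $\Pi$ becomes integration in $v$. We thus expect $f^\eps\to\rho\cM$, where $\rho$ solves the drift-diffusion-Poisson equation
\begin{equation}\label{DDP}
\partial_t\rho+\nabla\cdot(E\rho)-\Delta\rho=0,\qquad E=-\nabla\phi,\qquad-\Delta\phi=\rho-\rho_i .
\end{equation}

The first proofs of this limit relied on compactness. F.~Poupaud and J.~Soler \cite{PS} treated short times in any dimension, and arbitrary bounded times when $d=2$ (see also T.~Goudon \cite{Goudon}). N.~El Ghani and N.~Masmoudi \cite{EM} then handled renormalized solutions in any dimension.

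Rates for large data are known on bounded or slowly growing time intervals. Y.-P.~Choi and O.~Tse \cite{ChoiTse} work in Wasserstein distance. The closest result to ours is that of A.~Blaustein \cite{Blaustein}. For data in a weighted $L^p$ space with $p>d$, with fractional regularity in $x$, it gives the rate $\eps^{(p-d)/(p-1)}$ in a weighted $L^2$ space up to times of order $|\ln\eps|$. More recently, Y.-P.~Choi and J.~Jung \cite{ChoiJung} obtained the rate $\eps$ in $L^1$ on bounded intervals by a relative entropy method. They need well-prepared data and a smooth limit with $\nabla\ln\rho$ bounded and Lipschitz.

Global in time results have required a smallness condition or $d=1$. M.~Herda and L.~M.~Rodrigues \cite{HR} prove uniform in time convergence on $\T^2$ for a large Debye length, and M.~Zhong \cite{Zhong} obtains the optimal rate for smooth data near a global Maxwellian. The linearized model and the case $d=1$ are studied in \cite{ADLT}. P.~Gervais and M.~Herda \cite{GH} prove exponential stability of equilibria at fixed $\eps$, with more than $1/4$ of a derivative in $x$ when $d=3$, and they have announced results on the diffusive limit in this framework \cite{GH2}. The conclusion of \cite{Blaustein} raises the problem of treating the limits $\eps\to0$ and $t\to\infty$ together, with rates and outside any perturbative regime.

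In this article we solve that problem. We also reach the optimal rate, remove the regularity assumption of \cite{Blaustein} and lower the exponent $p$, down to the optimal value $p=2$ when $d\leq3$. Section \ref{sec:main} states the results, Section \ref{sec:apriori} contains the \textit{a priori} estimates and Section \ref{sec:proof} proves the main theorem. The appendices deal with the limit equation and with optimality.

\section{Functional setting and main result}\label{sec:main}
We write $\|\cdot\|_r$ for the norm of $L^r(\K^d)$. As in \cite{PS,Blaustein}, $L^r(\cM)$ is the space with norm
\[
\LLL f_r=\Big(\int_{\K^d\times\R^d}\Big|\frac f\cM\Big|^r\cM\,\dD x\,\dD v\Big)^{1/r}.
\]
We set $\bK=\nabla\Delta^{-1}$, so that $E=\bK(\rho-\rho_i)$, and we denote by $\|y\|_{-1}=\|\bK y\|_2$ the norm of $\dot H^{-1}$. We also use the weight $\omega(t)=1+t^{-1/2}$.

For a given field $F\in L^2_tL^\infty_x$ in place of $E^\eps$ and an initial probability density in $L^2(\cM)$, the first line of \eqref{VPFP} is a linear equation with a unique energy solution in $C_tL^2(\cM)$. This solution is the law of the process
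\begin{equation}\label{SDE}
\dD X=\eps^{-1}V\dD t,\qquad\dD V=\big(\eps^{-1}F(t,X)-\eps^{-2}V\big)\dD t+\sqrt2\,\eps^{-1}\dD W .
\end{equation}
We call $f^\eps$ a \emph{strong solution} of \eqref{VPFP} if $E^\eps\in L^2_{t,\rm loc}L^\infty_x$ and $f^\eps$ is this solution for $F=E^\eps$. We refer to \cite{Degond,Bouchut93} for the classical Cauchy theory; the solutions we need are constructed below. For a probability density $\rho_0\in L^p$ with $p\geq2$ and $p>d/2$, $\rho$ denotes the usual global mild solution of \eqref{DDP}.

\begin{theorem}\label{th:main}
Let $d\geq1$, $m>0$, $\theta\in(1/2,1]$, and let $p\in[2,\infty)$ satisfy $p>d/2$. Set $T=\infty$ if $\K=\T$ or $d\geq3$, and fix any finite $T>1$ otherwise. There are constants $\delta_0,C>0$ and $\lambda\geq0$, with $\lambda>0$ when $\K=\T$, which depend only on these parameters and on $\rho_i$, such that the following holds.

Let $\rho_0$ be a probability density with $\|\rho_0\|_p\leq m$. Suppose that $f_0^\eps$ satisfies one of the two assumptions
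\begin{gather}
\LLL{f_0^\eps}_p\leq m,\qquad\text{with }p>2d/3\text{ if }d\geq4,\label{H1}\tag{H1}\\
f_0^\eps(x,v)\leq a(x)\,\cM(v)^\theta,\qquad\text{with }\|a\|_2+\|a\|_p\leq m,\label{H2}\tag{H2}
\end{gather}
and that
\[
\delta:=\eps+\|\rho_0^\eps-\rho_0\|_{-1}\leq\delta_0 .
\]
Then \eqref{VPFP} has a solution on $[0,T)$ such that
\begin{equation}\label{main1}
\big\|e^{\lambda t}(f^\eps-\rho\cM)\big\|_{L^2([0,T),L^2(\cM))}+\sup_{0\leq t<T}e^{\lambda t}\|E^\eps(t)-E(t)\|_2\leq C\delta
\end{equation}
and, for all $t\in(0,T)$,
\begin{equation}\label{main2}
\LLL{f^\eps(t)-\rho(t)\cM}_2\leq C\min\big(1,\delta\,\omega(t)\big)\,e^{-\lambda t}.
\end{equation}
If $p>3d/4$ or if $f^\eps_0$ is bounded, $f^\eps$ is the unique strong solution. Otherwise it is a distributional solution, obtained as a limit of strong solutions.
\end{theorem}

One may always take $\rho_0=\rho_0^\eps$, after enlarging $m$, and then $\delta=\eps$. In particular, on $\T^3$ and on $\R^3$ a bound on $\LLL{f_0^\eps}_2$ alone gives
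\[
\|f^\eps-\rho\cM\|_{L^2(\R^+,L^2(\cM))}\leq C\eps .
\]
On the torus, \eqref{main2} and Proposition \ref{prop:rho} also show that large solutions of \eqref{VPFP} relax exponentially fast to equilibrium, uniformly for small $\eps$. The next statement, proved in Appendix \ref{app:opt}, shows what cannot be improved.

\begin{proposition}\label{prop:opt}
\begin{enumerate}
\item Fix $\rho_0$ and let $(f^\eps)$ be as in Theorem \ref{th:main}, with $\delta\to0$. For $t<T$,
\[
\liminf_{\eps\to0}\eps^{-1}\|f^\eps-\rho\cM\|_{L^2([0,t],L^2(\cM))}\geq\|\partial_tE\|_{L^2([0,t]\times\K^d)} .
\]
Hence the rate $\eps$ is optimal for every non-stationary limit.
\item If $\K=\R$, $d=1$ and $\rho_i=0$, the constant in \eqref{main1} cannot be independent of $T$.
\item Let $\K=\T$ and $\rho_i=\rho_0=1$. If $1<p<2$, there is a datum in $L^p(\cM)$ with $\rho_0^\eps=1$ for which the left-hand side of \eqref{main1} is infinite.
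\item Let $\K=\T$, $\rho_i=\rho_0=1$ and $2\leq p<d/2$. There are bounded data $f_0^\eps=\rho_0^\eps\cM$ with $\|\rho_0^\eps\|_p\leq C$ and $\delta\leq C\eps$, whose strong solutions exist up to a time $t_\eps\leq\eps^2$ and satisfy $\|f^\eps-\cM\|_{L^2([0,t_\eps],L^2(\cM))}\to\infty$.
\end{enumerate}
\end{proposition}

The proof of Theorem \ref{th:main} has three ingredients. First, a solution $g$ of \eqref{free} is within $O(\eps)$ of $(\Pi g)\cM$ in $L^2_tL^2(\cM)$ as soon as $Q$ is bounded in that space. No regularity is needed, because frequencies above $1/\eps$ are damped in a time of order $\eps^2$. Second, we compare \eqref{heat} with \eqref{DDP} in $\dot H^{-1}$, where the linearization of \eqref{DDP} around any of its solutions is stable up to time $T$. Third, we bound $E^\eps$. This is delicate in the initial layer $t\leq\eps^2$, since for $p\leq3d/4$ the usual smoothing estimate no longer controls $E^\eps$ in $L^2_tL^\infty_x$. This obstruction to $L^2$ data in dimension $3$ is pointed out in \cite{HR}. We get around it with the time-dependent weight $e^{\phi^\eps}$.

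\section{\textit{A priori} estimates}\label{sec:apriori}
We distinguish three cases.
\begin{itemize}
\item[(A)] $p>3d/4$.
\item[(B)] $p\leq3d/4$ and \eqref{H1} holds. Then $d\geq3$. We rename the given exponent $\bar p$ and \emph{redefine} $p=2d/3$. Thus $p=2$ or $2<p<\bar p$. The bounds on the data persist by interpolation with the mass.
\item[(C)] $p\leq3d/4$ and \eqref{H2} holds.
\end{itemize}
In cases (B) and (C) we assume that $f_0^\eps$ is bounded until the last step of Section \ref{sec:proof}. No constant will depend on this bound. We fix $q$ with $\max(p,d)<q<2p$ and set
\[
\kappa=\frac dp-\frac dq<1 .
\]
In case (A) we take $q$ so close to $\max(p,d)$ that $\kappa<1/3$. Constants $c,C>0$ depend only on the quantities listed in Theorem \ref{th:main}, and $\eps$ is small in terms of them.

We shall use the following standard bounds, where $0<\ell\leq1/2$. They follow from the formula $\bK=-\int_0^\infty\nabla e^{t\Delta}\dD t$:
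\begin{gather}
\|\bK y\|_\infty\leq C(\|y\|_1+\|y\|_q),\label{K1}\\
\|(1-e^{\ell^2\Delta})\bK y\|_\infty\leq C\ell\|y\|_\infty,\qquad
\|\nabla e^{\ell^2\Delta}\bK y\|_\infty\leq C|\ln\ell|\,(\|y\|_1+\|y\|_\infty).\label{K2}
\end{gather}
Let $N_r(f)=\int\|f(\cdot,v)\|_r\,\dD v$. Then $\|\int f\,\dD v\|_r\leq N_r(f)\leq\LLL f_r$, and in all three cases
\[
N_p(f_0^\eps)+\LLL{f_0^\eps}_2\leq C .
\]
H\"older's inequality in $x$ and then in $v$ gives, for $0\leq\vartheta<1$,
\begin{equation}\label{interp}
N_r\big((1+|v|)f\big)\leq C\|f\|_{L^{\bar r}_{x,v}}^{\vartheta}\LLL f_2^{1-\vartheta},\qquad\frac1r=\frac\vartheta{\bar r}+\frac{1-\vartheta}2 .
\end{equation}
Since $\widehat{\Pi g}(k)=\int e^{-i\eps k\cdot v}\hat g(k,v)\,\dD v$, we have
\begin{equation}\label{Pi}
\|\Pi g\|_2\leq\LLL g_2,\qquad\Big\|\Pi g-\int g\,\dD v\Big\|_{-1}\leq\eps\LLL g_2,\qquad\Pi(y\cM)=e^{\eps^2\Delta/2}y .
\end{equation}
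Multiplying \eqref{free} by $g/\cM$ and using Young's inequality yields
\begin{equation}\label{energy}
\frac{\dD}{\dD t}\LLL g_2^2\leq\frac12\LLL Q_2^2 .
\end{equation}
Finally, $J^\eps=\int vf^\eps\dD v$ satisfies $\eps\partial_t\rho^\eps+\nabla\cdot J^\eps=0$. Hence, for any function $y(x)$,
\begin{equation}\label{cont}
\|\partial_tE^\eps\|_2\leq\eps^{-1}\|J^\eps\|_2\leq\eps^{-1}\LLL{f^\eps-y\cM}_2 .
\end{equation}

We begin with a smoothing estimate which is uniform in $\eps$. It involves the length
\[
\sigma(t)=\Big(2\eps^2\int_0^{t/\eps^2}(1-e^{-u})^2\dD u\Big)^{1/2}\simeq\min\big(\eps^{-2}t^{3/2},\,t^{1/2}\big).
\]

\begin{lemma}\label{lem:smooth}
Let $1<r\leq\bar r<\infty$ and $0<t\leq1$. Let $F,F'$ have norm at most $\Lambda$ in $L^2([0,t],L^\infty)$. Let $\rho_F,\rho_{F'}$ be the corresponding densities of $X_t$ in \eqref{SDE}, for the same initial law $f$. With $\Xi=\sigma(t)^{-d(1/r-1/\bar r)}N_r(f)$, we have
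\[
\|\rho_F\|_{\bar r}\leq C_\Lambda\Xi,\qquad
\|\rho_F-\rho_{F'}\|_1+\|\rho_F-\rho_{F'}\|_{\bar r}\leq C_\Lambda(1+\Xi)\|F-F'\|_{L^2L^\infty}.
\]
\end{lemma}

\begin{proof}
Let $\EE^0$ denote expectation for the process with $F=0$ started at $(x,v)$. For this process $X_t$ is Gaussian, with mean $x+\eps(1-e^{-t/\eps^2})v$ and covariance $\sigma(t)^2I$. Let $\gamma$ be the centered Gaussian density with this covariance, periodized if $\K=\T$. By Girsanov's theorem \cite{KS}, adding the field amounts to inserting the density
\[
Z_F=\exp\Big(\frac1{\sqrt2}\int_0^tF\cdot\dD W-\frac14\int_0^t|F|^2\dD\tau\Big).
\]
Each moment of $Z_F$ is bounded in terms of $\Lambda$, uniformly in $\eps$. For $\varphi\geq0$, H\"older's inequality gives, with primes denoting conjugate exponents,
\[
\int\varphi\rho_F=\int f\,\EE^0[Z_F\varphi(X_t)]\,\dD x\,\dD v\leq C_\Lambda N_r(f)\,\big\|(\gamma*\varphi^{\bar r'})^{1/\bar r'}\big\|_{r'} .
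\]
The last norm is at most $\|\gamma\|_{r'/\bar r'}^{1/\bar r'}\|\varphi\|_{\bar r'}\leq C\sigma^{-d(1/r-1/\bar r)}\|\varphi\|_{\bar r'}$. This proves the first bound. The second follows in the same way from $(\EE^0|Z_F-Z_{F'}|^{\bar r})^{1/\bar r}\leq C_\Lambda\|F-F'\|_{L^2L^\infty}$, which is a consequence of $|e^\alpha-e^\beta|\leq|\alpha-\beta|(e^\alpha+e^\beta)$ and the Burkholder-Davis-Gundy inequality.
\end{proof}

\begin{lemma}\label{lem:cauchy}
There is a unique maximal strong solution of \eqref{VPFP}, defined on some interval $[0,T^*)$. If $T^*<\infty$, then $\int_0^{T^*}\|E^\eps\|_\infty^2\dD t=\infty$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:smooth} with $\bar r=q$. In case (A) take $r=p$, and note that $\sigma^{-\kappa}\in L^2(0,1)$. In the other cases take $r=q$, for which $N_q(f_0^\eps)<\infty$ by \eqref{interp}. By \eqref{K1}, the map $F\mapsto\bK(\rho_F-\rho_i)$ is a contraction of the unit ball of $L^2([0,\tau],L^\infty)$ for small $\tau$.

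Now suppose that a solution is given on $[0,t)$, with $E^\eps\in L^2([0,t],L^\infty)$. Apply Lemma \ref{lem:smooth} with $r=2$, starting from a time slightly less than $t$. The same contraction argument, among the extensions of $E^\eps$ to $[0,t+\tau]$, continues the solution uniquely beyond $t$.
\end{proof}

We turn to the macroscopic model. On $\T^d$, let $\phi_\infty$ solve $-\Delta\phi_\infty=e^{-\phi_\infty}-\rho_i$ and set $\rho_\infty=e^{-\phi_\infty}$. On $\R^d$, set $\rho_\infty=0$ and $\phi_\infty=\Delta^{-1}\rho_i$. In both cases we write
\[
E_\infty=-\nabla\phi_\infty,\qquad\mu=e^{-\phi_\infty},\qquad\tilde\rho=\rho-\rho_\infty,\qquad j=E\rho-E_\infty\rho_\infty ,
\]
so that $\partial_t\tilde\rho-\Delta\tilde\rho=-\nabla\cdot j$. When $T=\infty$, both $\phi_\infty$ and $E_\infty$ are bounded (see Appendix \ref{app:rho}). From now on $\lambda=0$ if $\K=\R$. If $\K=\T$, $\lambda\in(0,1]$ is small enough for the next two statements to hold. On a given time interval, $\|\cdot\|_{L^2_\lambda}$ is the $L^2$ norm in time with weight $e^{\lambda t}$, with values in $L^2(\K^d)$ or $L^2(\cM)$.

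\begin{proposition}\label{prop:rho}
The following estimates hold on $(0,T)$.
\begin{enumerate}
\item $\|\rho\|_p\leq C$, $\|\rho\|_\infty\leq C\omega^2$ and $\|\rho\|_q+\|E\|_\infty\leq C\omega^{2(1-p/q)}$, where $2(1-p/q)<1$.
\item $\|\tilde\rho\|_2\leq Ce^{-2\lambda t}$. If $\K=\R$ and $d\geq3$, then $\|\tilde\rho\|_2\leq C(1+t)^{-d/4}$.
\item $\Gamma=\|\tilde\rho\|_{H^1}+\|j\|_2$ satisfies $\int_0^Te^{2\lambda t}\Gamma^2\dD t\leq C$ and $\Gamma\leq C\omega e^{-\lambda t}$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:rho}. To state the stability of the linearized equation, let $\|\cdot\|_*$ be the norm of $\dot H^{-1}$ if $\K=\R$ and $d\geq3$, and that of $H^{-1}$ otherwise. With $b=\max(d,3)$, Sobolev's inequality gives
\begin{equation}\label{prod}
\|Fy\|_*\leq C\|F\|_b\|y\|_2,\qquad\|n\bK y\|_*\leq C\|n\|_{b/2}\big(\|y\|_2+\mathbf 1_{T<\infty}\|y\|_{-1}\big).
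\end{equation}

\begin{lemma}\label{lem:stab}
Let $[t_1,t_2]\subset[0,T)$ with $t_1\leq1$, and let $z\in C([t_1,t_2],L^2\cap\dot H^{-1})$ solve
\[
\partial_tz-\Delta z+\nabla\cdot(Ez+\rho\bK z)=\nabla\cdot R .
\]
Then
\[
\sup_{[t_1,t_2]}e^{2\lambda t}\|z\|_{-1}^2+\|z\|_{L^2_\lambda}^2\leq C\|z(t_1)\|_{-1}^2+C\int_{t_1}^{t_2}e^{2\lambda t}\|R\|_*^2\,\dD t .
\]
\end{lemma}

\begin{proof}
Testing against $-\Delta^{-1}z$ gives
\[
\frac12\frac{\dD}{\dD t}\|z\|_{-1}^2+\|z\|_2^2+\int\rho|\bK z|^2=\int(R-Ez)\cdot\bK z
\leq\frac12\|z\|_2^2+C(1+\|E\|_\infty^2)\|z\|_{-1}^2+C\|R\|_*^2 .
\]
Since $\|E\|_\infty^2$ is locally integrable, this proves the claim on any bounded interval. It remains to treat $t\geq T_1$ when $T=\infty$, for a large constant $T_1$.

Set $R'=R-(E-E_\infty)z-\tilde\rho\bK z$. The equation becomes
\begin{equation}\label{auto}
\partial_tz-\nabla\cdot\Big(\mu\nabla\Big(\frac z\mu-\mathbf 1_{\K=\T}\,\Delta^{-1}z\Big)\Big)=\nabla\cdot R' .
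\end{equation}
By \eqref{prod}, $\|R'-R\|_*\leq C\|\tilde\rho\|_{b/2}\|z\|_2$. By Proposition \ref{prop:rho} and interpolation, $\|\tilde\rho\|_{b/2}\to0$ as $t\to\infty$, uniformly in $\rho_0$. Let $\psi\in\dot H^1$ solve $-\nabla\cdot(\mu\nabla\psi)=z$, so that $\|\nabla\psi\|_2\simeq\|z\|_{-1}$. We claim that
\begin{equation}\label{ell}
|\langle R',\nabla\psi\rangle|\leq C\|R'\|_*\|z\|_2 .
\end{equation}
The function $y=-\Delta\psi$ lies in $L^2$ and satisfies $y+E_\infty\cdot\bK y=z/\mu$. On the torus this gives $\|\nabla\psi\|_{H^1}\leq C\|z\|_2$, hence \eqref{ell}.

On $\R^d$ with $d\geq3$, it suffices to show that $1+E_\infty\cdot\bK$ is invertible on $L^2$. We have $E_\infty\in L^r$ for all $r>d/(d-1)$. Since $E_\infty\in L^d$, the operator $E_\infty\cdot\bK$ is compact on $L^2$, so we only need injectivity. Let $y=-E_\infty\cdot\bK y$ with $y\in L^2$. Using $E_\infty\in L^{2d/3}$ and the Hardy-Littlewood-Sobolev inequality twice, we get $y\in L^{2d/(d+1)}$ and then $y\in L^{2d/(d+2)}$. Thus $\bK y\in L^2$. Since $\nabla\cdot(\mu\bK y)=0$, it follows that $\int\mu|\bK y|^2=0$ and $y=0$. This proves \eqref{ell}.

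We now test \eqref{auto} against $\psi$. If $T_1$ is large enough, then for $t\geq T_1$
\[
\frac{\dD}{\dD t}\int\mu|\nabla\psi|^2+c\|z\|_2^2\leq C\|R\|_*^2 .
\]
On the torus $\int\mu|\nabla\psi|^2\leq C\|z\|_2^2$, so we may insert the weight $e^{2\lambda t}$ for small $\lambda$. Integration in time concludes the proof.
\end{proof}

The next lemma produces the rate $\eps$. For high frequencies we use the mode by mode hypocoercivity functional of \cite{DMS,BDMMS}. We write $g^\sharp=g-(\Pi g)\cM$.

\begin{lemma}\label{lem:relax}
Let $g$ solve \eqref{free} on $[t_1,t_2]$, with $0\leq t_1\leq1$, and let $\pi=\Pi g$. Then
\begin{equation}\label{relax1}
\LLL{g^\sharp(t)}_2^2\leq Ce^{-c\frac{t-t_1}{\eps^2}}\LLL{g(t_1)}_2^2+C\eps^2\|\nabla\pi(t)\|_2^2
+C\int_{t_1}^te^{-c\frac{t-\tau}{\eps^2}}\big(\LLL Q_2^2+\|\nabla\pi\|_2^2\big)\dD\tau .
\end{equation}
If in addition $g$ has zero mass when $\K=\T$, then
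\begin{equation}\label{relax2}
\|g^\sharp\|_{L^2_\lambda}\leq C\eps\big(\LLL{g(t_1)}_2+\|Q\|_{L^2_\lambda}\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix a spatial frequency $k$ and set $\xi=\eps k$. We keep the notation $g,Q,\pi$ for the Fourier coefficients. A prime denotes the derivative in $s=t/\eps^2$, and $\|\cdot\|$ is the norm of $L^2(\cM^{-1}\dD v)$. Write $g=n\cM+g^\perp$ with $n=\int g\,\dD v$, and set $D=\int|\nabla_v(g/\cM)|^2\cM\,\dD v$. The Gaussian Poincar\'e inequality reads $D\geq\|g^\perp\|^2$.

Suppose first that $|\xi|\leq1/4$. Pairing the equation with $g^\perp$ gives
\[
\tfrac12(\|g^\perp\|^2)'+D\leq\big(|\xi||n|+\eps\|Q\|\big)D^{1/2} .
\]
Since $|\pi-n|\leq|\xi|(|n|+\|g^\perp\|)$, we have $|n|\leq\frac43|\pi|+\frac13\|g^\perp\|$. Therefore
\[
(\|g^\perp\|^2)'+\tfrac12\|g^\perp\|^2\leq C\eps^2\big(|k|^2|\pi|^2+\|Q\|^2\big),\qquad\|g^\sharp\|\leq2\|g^\perp\|+2\eps|k||\pi| .
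\]

Suppose now that $|\xi|>1/4$. The moments $J=\int vg\,\dD v$ and $S=\int(v\otimes v-I)g\,\dD v$ are bounded by $C\|g^\perp\|$, and
\[
n'=-i\xi\cdot J,\qquad J'=-i\xi n-iS\xi-J+\eps\int Q\,\dD v .
\]
Thus $B=|\xi|^{-2}\operatorname{Re}(in\,\xi\cdot\bar J)$ satisfies $|B|\leq2\|g\|^2$ and $B'\leq-\frac12|n|^2+C\|g^\perp\|^2+C\eps^2\|Q\|^2$. We also have $(\|g\|^2)'+D\leq\eps^2\|Q\|^2$. For a small constant $\eta$, the functional $H=\|g\|^2+\eta B$ is therefore equivalent to $\|g\|^2$, and
\[
H'+cH\leq C\eps^2\|Q\|^2,\qquad\|g^\sharp\|\leq2\|g\| .
\]
Integrating these differential inequalities and summing over $k$ gives \eqref{relax1}.

By \eqref{heat} and \eqref{Pi}, $\frac{\dD}{\dD t}\|\pi\|_2^2+\|\nabla\pi\|_2^2\leq\LLL Q_2^2$. With Poincar\'e's inequality when $\K=\T$, this yields $\|\nabla\pi\|_{L^2_\lambda}\leq C(\LLL{g(t_1)}_2+\|Q\|_{L^2_\lambda})$. We obtain \eqref{relax2} by integrating \eqref{relax1} against $e^{2\lambda t}$.
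\end{proof}

We come to the main result of this section, which takes the solution across the initial layer.

\begin{proposition}\label{prop:layer}
There are constants $t_0\in(0,1]$ and $C_0$ such that, for small $\eps$, we have $T^*>t_0$, $\LLL{f^\eps}_2\leq C_0$ on $[0,t_0]$, and
\[
\|\rho^\eps(t)\|_p\leq C_0,\qquad\|E^\eps(t)\|_\infty\leq C_0t^{-\kappa/2}\qquad\text{for }\eps^2\leq t\leq t_0 .
\]
\end{proposition}

\begin{proof}
It suffices to find constants $0\leq s_0<s_1\leq1$ such that $T^*>s_1\eps^2$ and
\begin{equation}\label{goal}
\sup_{t\leq s_0\eps^2}\big(\LLL{f^\eps}_2+N_p(f^\eps)\big)\leq C,\qquad\int_{s_0\eps^2}^{s_1\eps^2}\|E^\eps\|_\infty^2\dD t\leq\frac12 .
\end{equation}
Indeed, as long as $t\leq1$ and $\int_{s_0\eps^2}^t\|E^\eps\|_\infty^2\leq1$, Lemma \ref{lem:smooth}, \eqref{K1} and \eqref{energy} give
\begin{equation}\label{short}
\LLL{f^\eps(t)}_2+\|\rho^\eps(t)\|_p\leq C,\qquad\|E^\eps(t)\|_\infty\leq C\sigma(t-s_0\eps^2)^{-\kappa}.
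\end{equation}
For $t\geq s_1\eps^2$ the last bound is at most $Ct^{-\kappa/2}$. Since $\kappa<1$, the integral stays below $1$ up to a time $t_0$ independent of $\eps$, and Lemma \ref{lem:cauchy} gives $T^*>t_0$.

\medskip\noindent\textit{Case (A).} Take $s_0=0$ and $s_1=1$. As $\kappa<1/3$, we have $\int_0^{\eps^2}\sigma^{-2\kappa}\dD t\leq C\eps^{2-2\kappa}$. So \eqref{goal} follows from \eqref{short} by continuity.

\medskip
In the two other cases we use the time $s=t/\eps^2\in[0,1]$, and we write $f=f^\eps$ and $F=\eps E^\eps$. Then
\begin{equation}\label{resc}
\partial_sf+\eps v\cdot\nabla_xf+(F-v)\cdot\nabla_vf-\Delta_vf=d\,f .
\end{equation}
In particular $e^{-ds}\|f\|_{L^r_{x,v}}$ is nonincreasing for $1\leq r\leq\infty$. Since $f_0^\eps$ is bounded, \eqref{interp} shows that $\rho^\eps$ and $J^\eps$ stay bounded in every $L^r$, $2\leq r<\infty$, as long as $\LLL f_2$ stays bounded. In that situation $F$ is bounded and the solution continues. This also justifies the computations below.

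\medskip\noindent\textit{Case (B), energy estimate.} Let $g=f/\sqrt\cM$, $\sA=\nabla_v+v/2$ and $\sA^*=-\nabla_v+v/2$. Here $\|\cdot\|$ is the unweighted $L^2$ norm, so that $\|\sA^*g\|^2=\|\sA g\|^2+d\|g\|^2$. We have
\[
\partial_sg+\eps v\cdot\nabla_xg+\sA^*\cdot\sA g=G,\qquad G=F\cdot\sA^*g .
\]
When we multiply by $e^{\phi^\eps}g$, the transport and force terms cancel:
\begin{equation}\label{weighted}
\frac{\dD}{\dD s}\int e^{\phi^\eps}g^2+2\int e^{\phi^\eps}|\sA g|^2=\int\partial_s\phi^\eps\,e^{\phi^\eps}g^2 .
\end{equation}
Suppose that $\mathcal X(s):=\sup_{[0,s]}\|g\|^2+\int_0^s\|\sA g\|^2\leq A$, for a constant $A$ to be chosen. By \eqref{interp} with $\bar r=\bar p$ (and $\vartheta=0$ if $p=2$), we have $N_p((1+|v|)f)\leq C_A$. Since $p=2d/3$ and $\partial_s\phi^\eps=\eps\Delta^{-1}\nabla\cdot J^\eps$, Sobolev's inequality gives
\begin{equation}\label{F2d}
\|F\|_{2d}+\|\partial_s\phi^\eps\|_{2d}\leq C_A\eps .
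\end{equation}
The inequality $\|\varphi\|_\infty\leq C\|\varphi\|_{2d}^{1/2}\|\Delta\varphi\|_p^{1/2}$, where potentials have zero mean if $\K=\T$, then yields $\|\phi^\eps(s)-\phi^\eps(0)\|_\infty\leq C_A\eps^{1/2}$. For small $\eps$ we thus have $\|\phi^\eps\|_\infty\leq C$, with $C$ independent of $A$.

To bound the right-hand side of \eqref{weighted}, we prove a hypoelliptic estimate of the type found in \cite{Bouchut02}:
\begin{equation}\label{hypo}
\int_0^s\|\langle\eps\nabla_x\rangle^{1/4}g\|^2\leq C\mathcal X(s)+C\int_0^s\|\langle\eps\nabla_x\rangle^{-1/2}G\|^2 .
\end{equation}
We argue for each spatial frequency $k$, with norms taken in $L^2_v$. Only $|\xi|=\eps|k|\geq1$ matters. Let $\eta$ be the variable dual to $v$, so that transport becomes $-\xi\cdot\nabla_\eta$. Set $R=|\xi|^{1/4}$ and $\chi(\eta)=\arctan\big(\xi\cdot\eta/(|\xi|R)\big)$. Then $\xi\cdot\nabla\chi\geq\frac12R^3\mathbf 1_{|\eta|\leq R}$. The Fourier multiplier $\chi$ and its commutator with $\sA$ are bounded uniformly in $\xi$. Pairing the equation with $\chi g$ therefore gives
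\[
R^3\int_0^s\|\mathbf 1_{|\eta|\leq R}\,\hat g\|^2\leq C\big(\|g(0)\|^2+\|g(s)\|^2\big)+C\int_0^s\big(\|\sA g\|^2+\|g\|^2+\|G\|\|g\|\big).
\]
We divide by $R$ and use $R^2\|\mathbf 1_{|\eta|>R}\,\hat g\|^2\leq\|\nabla_vg\|^2\leq C(\|\sA g\|^2+\|g\|^2)$, together with
\[
CR^{-1}\|G\|\|g\|\leq\tfrac12R^2\|g\|^2+C'R^{-4}\|G\|^2 .
\]
Summing over $k$ proves \eqref{hypo}.

By \eqref{F2d} and the embedding $L^{2d/(d+1)}\subset H^{-1/2}$, we have $\|\langle\eps\nabla_x\rangle^{-1/2}G\|\leq C_A\eps^{1/2}\|\sA^*g\|$. So the right-hand side of \eqref{hypo} is at most $C_A$. Since $H^{1/4}\subset L^{4d/(2d-1)}$,
\[
\int_0^s\!\!\int|\partial_s\phi^\eps|\,g^2\leq C_A\eps\int_0^s\|\langle\nabla_x\rangle^{1/4}g\|^2\leq C_A\eps^{1/2}.
\]
Now \eqref{weighted} gives $\mathcal X(s)\leq C_1+C_A\eps^{1/2}$, with $C_1$ independent of $A$. We take $A=2C_1$ and $\eps$ small. By continuity, the solution exists for $s\in[0,1]$, where it satisfies \eqref{F2d} and $\LLL f_2+N_p(f)\leq C$.

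\medskip\noindent\textit{Case (B), gain of integrability.} We perform finitely many steps of Moser's iteration, using the fundamental solution as in \cite{PP}. The semigroup $S_s$ generated by $L-\eps v\cdot\nabla_x$ has an explicit positive kernel. It is the Ornstein-Uhlenbeck kernel in $(v,v')$, times a Gaussian in $x-x'-\eps\tanh(s/2)(v+v')$ with variance $2\eps^2(s-2\tanh(s/2))\simeq\eps^2s^3$. Fix $\nu=2^{1/n}$, with the integer $n$ so large that $\beta=\frac d2(1-\frac1\nu)<\frac18$. Young's inequality in $x$ and then in $v$ gives
\begin{equation}\label{Kol}
\|S_sh\|_{L^{2\nu}_{x,v}}\leq C\eps^{-\beta}s^{-2\beta}\min\Big(\|h\|,\ \eps^{-1/2}s^{-3/4}\|h\|_{L^2_vL_x^{2d/(d+1)}}\Big).
\end{equation}
Let $r\geq2$, $s'\leq1/2$ and $w=(e^{-ds}f)^{r/2}$. By \eqref{resc} and convexity,
\[
\partial_sw+\eps v\cdot\nabla_xw-Lw\leq|F||\nabla_vw|,\qquad\int_{s'}^1\|\nabla_vw\|^2\leq\|w(s')\|^2 .
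\]
Hence $w(s)\leq S_{s-s'}w(s')+\int_{s'}^sS_{s-u}(|F||\nabla_vw|)(u)\,\dD u$. The powers of $s$ in \eqref{Kol} are integrable, so \eqref{F2d} yields
\[
\int_{s'}^{s'+1/(2n)}\|w\|_{L^{2\nu}_{x,v}}\dD s\leq C\eps^{-\beta}\|w(s')\| .
\]
The integrand is nonincreasing, and therefore
\[
\big\|f\big(s'+\tfrac1{2n}\big)\big\|_{L^{\nu r}_{x,v}}\leq C\eps^{-d(\frac1r-\frac1{\nu r})}\|f(s')\|_{L^r_{x,v}} .
\]
Starting from $r=p$ and $s'=0$, after $n$ steps we get $\|f\|_{L^{2p}_{x,v}}\leq C\eps^{-3/4}$ for $s\in[1/2,1]$. As $q<2p$, \eqref{interp} and \eqref{K1} give $\|E^\eps\|_\infty\leq C\eps^{-3/4}$ there. So \eqref{goal} holds with $s_0=1/2$ and $s_1=1$.

\medskip\noindent\textit{Case (C).} We adapt the dispersion argument of C.~Bardos and P.~Degond \cite{BD} to stochastic characteristics. Since $F$ need not be Lipschitz, we set $\bar F(s)=e^{\ell^2\Delta}F(s)$ with $\ell=(\eps s)^2$, and
\[
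\Theta(s)=\int_0^s\big(\|F\|_\infty+\|F-\bar F\|_\infty^2+\eps u\|\nabla\bar F\|_\infty\big)(u)\,\dD u .
\]
This function is finite and continuous, because $\|\nabla\bar F\|_\infty\leq C\ell^{-d/q}\|\rho^\eps-\rho_i\|_q$. Fix $\theta'\in(1/2,\theta)$. Suppose that $\Theta(s)\leq1/10$ and $s\leq s_1$, where $s_1$ is small in terms of $\theta$ and $\theta'$. The Feynman-Kac formula for \eqref{resc} is
\begin{equation}\label{FK}
f(s,x,v)=e^{ds}\,\EE f_0^\eps(X_s,V_s),\quad\dD X_u=-\eps V_u\dD u,\quad\dD V_u=\big(V_u-F(s-u,X_u)\big)\dD u+\sqrt2\,\dD W_u,
\end{equation}
with $(X_0,V_0)=(x,v)$. By Girsanov's theorem we may replace $F$ by $\bar F$ in this system, at the price of a density with bounded fourth moment. From now on $(X,V)$ is the process with field $\bar F$. We have $|V_s|\geq|v|-1-\sqrt{e^{2s}-1}\,|Y|$, with $Y$ a standard Gaussian vector. Hence $\EE\cM(V_s)^{4\theta}\leq C\cM(v)^{4\theta'}$ if $s_1$ is small. H\"older's inequality and \eqref{H2} give
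\begin{equation}\label{pointwise}
f(s,x,v)\leq C\cM(v)^{\theta'}\big(\EE\,a(X_s)^2\big)^{1/2}.
\end{equation}
For a fixed Brownian path, and up to a term independent of $(x,v)$,
\[
X_u=x-\eps(e^u-1)v+\eps\int_0^u(e^{u-u'}-1)\,\bar F(s-u',X_{u'})\,\dD u' .
\]
Since $e^{u-u'}-1\leq2(s-u')$, the integral term is a $\frac15$-Lipschitz function of the path $X$ for the uniform norm on $[0,s]$. It follows that the maps $x\mapsto X_s$ and $v\mapsto-X_s/(\eps(e^s-1))$, lifted to $\R^d$, differ from the identity by $\frac14$-Lipschitz maps. We use them as changes of variables in \eqref{pointwise}, after Jensen's inequality. The second one is used on each unit cube of velocities, where $v\mapsto X_s\in\K^d$ is injective for small $\eps$. We obtain
\[
\LLL{f(s)}_2+N_p(f(s))\leq C,\qquad\|\rho^\eps(s)\|_\infty\leq C(\eps s)^{-d/p}.
\]
Interpolation and \eqref{K1} give $\|E^\eps\|_\infty\leq C(\eps s)^{-\kappa}$. By \eqref{K2} and $d/p<2$,
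\[
\Theta(s)\leq C\big(\eps^{1-\kappa}+\eps^2+\eps^{2-d/p}|\ln\eps|\big).
\]
This is less than $1/10$ for small $\eps$, so the bounds hold up to $s=s_1$. Then \eqref{goal} holds with $s_0=s_1/2$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}
We introduce the notation
\[
u=f^\eps-\rho\cM,\qquad\zeta=\rho^\eps-\rho,\qquad\tilde f=f^\eps-\rho_\infty\cM=u+\tilde\rho\cM .
\]
Since $\nabla\rho_\infty=E_\infty\rho_\infty$, the function $\tilde f$ solves \eqref{free} with
\begin{equation}\label{Q}
Q=E^\eps f^\eps-E_\infty\rho_\infty\cM=E^\eps\tilde f+(E^\eps-E_\infty)\rho_\infty\cM,\qquad\LLL Q_2\leq C(1+\|E^\eps\|_\infty)\LLL{\tilde f}_2 .
\end{equation}
Propositions \ref{prop:rho} and \ref{prop:layer}, together with \eqref{cont} and $\|\partial_t\rho\|_{-1}\leq\Gamma$, show that
\begin{equation}\label{init}
\LLL{u(t)}_2\leq C,\qquad\|\zeta(t)\|_{-1}\leq C\delta\qquad\text{for }0\leq t\leq\eps^2 .
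\end{equation}
So the interval $[0,\eps^2]$ contributes at most $C\delta$ to \eqref{main1}. For $\eps^2\leq t<\min(T,T^*)$ we set
\[
\cN(t)=\sup_{\eps^2\leq\tau\leq t}e^{\lambda\tau}\|\zeta(\tau)\|_{-1}+\|u\|_{L^2_\lambda},
\]
where time norms are taken on $[\eps^2,t]$. Let $C_2$ be a constant larger than $C_0(t_0/2)^{-\kappa/2}$ and than $1+\sup_{[t_0,T)}\|E\|_\infty$. We assume
\begin{equation}\label{boot}
\cN(t)\leq\delta^{1/2},\qquad\int_{\tau-t_0/2}^\tau\|E^\eps\|_\infty^2\leq C_2^2\quad\text{for all }\tau\in[t_0,t].
\end{equation}
By \eqref{init}, this holds for $t$ close to $\eps^2$ when $\delta_0$ is small. We now improve both bounds.

\medskip\noindent\textit{Step 1: uniform bounds.}
By \eqref{boot} and Proposition \ref{prop:rho}, $\|\tilde f\|_{L^2_\lambda}\leq C$. Let $\tau\in[t_0,t]$. By \eqref{energy}, \eqref{Q} and \eqref{boot}, we have $\LLL{\tilde f(\tau)}_2\leq C\LLL{\tilde f(\tau')}_2$ for all $\tau'\in[\tau-t_0/2,\tau]$. Averaging over $\tau'$, and using Proposition \ref{prop:layer} for $\tau\leq t_0$, we get
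\begin{equation}\label{decay}
\LLL{\tilde f(\tau)}_2\leq Ce^{-\lambda\tau}\qquad\text{for }0\leq\tau\leq t .
\end{equation}
Lemma \ref{lem:smooth}, started at time $\tau-t_0/2$ with $(r,\bar r)=(2,q)$, then gives
\begin{equation}\label{Lq}
\|\rho^\eps(\tau)\|_q+\|E^\eps(\tau)\|_\infty\leq C\qquad\text{for }t_0\leq\tau\leq t .
\end{equation}
Together with Proposition \ref{prop:layer}, this shows that $\|\zeta\|_p\leq C$ on $[\eps^2,t]$ and that $\|Q\|_{L^2_\lambda}\leq C$.

\medskip\noindent\textit{Step 2: the error estimate.}
Set $z=\Pi\tilde f-\tilde\rho$ and $y=\int\tilde f^\sharp\dD v$, so that
\[
u=\tilde f^\sharp+z\cM,\qquad\zeta=y+z .
\]
By \eqref{relax2}, \eqref{Pi} and Step 1,
\begin{equation}\label{micro}
\|y\|_{L^2_\lambda}\leq\|\tilde f^\sharp\|_{L^2_\lambda}\leq C\eps,\qquad\|y(\tau)\|_{-1}\leq C\eps e^{-\lambda\tau}.
\end{equation}
We have $\int Q\,\dD v-j=E\zeta+\rho\bK\zeta+\zeta\bK\zeta$. By \eqref{heat}, $z$ therefore solves the equation of Lemma \ref{lem:stab} with
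\[
R=\Big(\int Q\,\dD v-\Pi Q\Big)-(Ey+\rho\bK y)-\zeta\bK\zeta .
\]
By \eqref{Pi}, the first term has norm $\|\cdot\|_*$ at most $\eps\LLL Q_2$. For the second we use \eqref{prod} and \eqref{micro}. Here $\rho$ is bounded in $L^1\cap L^p\subset L^{b/2}$, and $E$ is bounded in $L^b$ if $d\geq2$. If $d=1$ we use instead $\|Ey\|_*\leq\|E\|_\infty\|y\|_2\leq C\|y\|_2$. For the third term, note that $1/b>1/p-1/d$ because $p\geq2$ and $p>d/2$. The Gagliardo-Nirenberg inequality thus gives, for some $\vartheta>0$,
\[
\|\zeta\bK\zeta\|_*\leq C\|\bK\zeta\|_b\|\zeta\|_2\leq C\|\zeta\|_{-1}^\vartheta\|\zeta\|_p^{1-\vartheta}\|\zeta\|_2\leq C\delta^{\vartheta/2}\LLL u_2 .
\]
Moreover $\|z(\eps^2)\|_{-1}\leq C\delta$ by \eqref{init} and \eqref{micro}. Lemma \ref{lem:stab} and \eqref{micro} now yield
\[
\cN(t)\leq C\delta+C\delta^{\vartheta/2}\cN(t).
\]
If $\delta_0$ is small, it follows that $\cN(t)\leq C\delta\leq\frac12\delta^{1/2}$.

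Since $q>d$, the Gagliardo-Nirenberg inequality and \eqref{Lq} also give, on $[t_0,t]$ and for some $\vartheta'>0$,
\[
\|E^\eps-E\|_\infty\leq C\|\zeta\|_{-1}^{\vartheta'}\|\zeta\|_q^{1-\vartheta'}\leq1 .
\]
Hence $\|E^\eps\|_\infty\leq C_2$ on $[t_0/2,t]$, and the integrals in \eqref{boot} are at most $C_2^2/2$. By continuity, \eqref{boot} holds for all $t<\min(T,T^*)$. Then $T^*\geq T$ by Lemma \ref{lem:cauchy}, and \eqref{main1} is proved.

\medskip\noindent\textit{Step 3: the pointwise estimate.}
The bound $\LLL u_2\leq Ce^{-\lambda t}$ follows from \eqref{decay}, and it implies \eqref{main2} for $t\leq2\eps^2$. For later times, let $g$ solve \eqref{free} with source $j\cM$ and $g(0)=\tilde\rho(0)\cM$. By \eqref{heat} and \eqref{Pi}, $\Pi g=e^{\eps^2\Delta/2}\tilde\rho$. Thus $\|\nabla\Pi g\|_2\leq\Gamma$ and $\|\Pi g-\tilde\rho\|_2\leq\eps\Gamma$. We apply Lemma \ref{lem:relax} and item 3 of Proposition \ref{prop:rho}, splitting the integral in \eqref{relax1} at $t/2$. This gives
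\begin{equation}\label{aux}
\|g-\tilde\rho\cM\|_{L^2_\lambda}\leq C\eps,\qquad\LLL{g(t)-\tilde\rho(t)\cM}_2\leq C\eps\,\omega(t)e^{-\lambda t}.
\end{equation}
The difference $w=\tilde f-g=u-(g-\tilde\rho\cM)$ satisfies $\|w\|_{L^2_\lambda}\leq C\delta$. It solves \eqref{free} with source $E^\eps u+\rho(\bK\zeta)\cM$. On $[\eps^2,T)$ we have $\|E^\eps\|_\infty+\|\rho\|_q\leq C\omega$, and $\|\rho\bK\zeta\|_2\leq C\|\rho\|_q\|\bK\zeta\|_{H^1}$. By \eqref{energy},
\[
\frac{\dD}{\dD t}\LLL w_2^2\leq C\omega^2\big(\LLL u_2^2+\|\zeta\|_{-1}^2\big).
\]
For $t\geq2\eps^2$, integrate this from $\tau$ to $t$ and average over $\tau\in[t-\frac12\min(t,1),t]$. With \eqref{main1} we obtain $\LLL{w(t)}_2\leq C\delta\omega(t)e^{-\lambda t}$. Together with \eqref{aux}, this proves \eqref{main2}.

\medskip\noindent\textit{Step 4: unbounded data in cases (B) and (C).}
Consider the probability densities $c_k\min(f_0^\eps,k)$, where $c_k\to1$. For large $k$ they satisfy the same assumption as $f_0^\eps$, with $2m$ in place of $m$. Their spatial densities converge to $\rho_0^\eps$ in $L^1\cap L^2$, hence in $\dot H^{-1}$ since $d\geq3$. After decreasing $\delta_0$, the previous steps apply to them.

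The corresponding solutions are bounded in $L^\infty_tL^2(\cM)$. Their fields are bounded in $L^\infty_tH^1_{\rm loc}$ and, by \eqref{cont}, uniformly Lipschitz in time with values in $L^2$. Along a subsequence, the fields converge in $L^2_{\rm loc}$, locally uniformly in time, and the solutions converge weakly in $L^2(\cM)$ at each time. The limit solves \eqref{VPFP} in the sense of distributions. It satisfies \eqref{main1} and \eqref{main2} by lower semicontinuity. \qed

\section{Conclusion}
The diffusive limit of the VPFP model holds at the optimal rate for large, rough and ill-prepared data, and it does so globally in time on $\T^d$ and on $\R^d$ with $d\geq3$. The range of exponents is optimal for $d\leq3$. Under \eqref{H2} it is optimal in every dimension, except possibly for the endpoint $p=d/2$.

Three questions remain open. The first is whether a bound on $\LLL{f_0^\eps}_p$ alone suffices when $d\geq4$ and $d/2\leq p\leq2d/3$. For $p>d/2$, only the estimate \eqref{goal} on the initial layer is missing. The second is whether one can take $T=\infty$ on $\R^2$, which lies between the negative result on $\R$ and the positive one on $\R^3$. The third is uniqueness for unbounded data when $p\leq3d/4$.

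\appendix
\section{Proof of Proposition \ref{prop:rho}}\label{app:rho}
On $\T^d$, $\phi_\infty$ is the minimizer of the coercive and strictly convex functional $\int(\frac12|\nabla\varphi|^2+e^{-\varphi}+\rho_i\varphi)$. Replacing $\varphi$ by $\max(\varphi,-\ln\|\rho_i\|_\infty)$ does not increase this functional. Hence $\rho_\infty\leq\|\rho_i\|_\infty$, and $\phi_\infty\in W^{1,\infty}$ by elliptic regularity. On $\R^d$ with $d\geq3$, $\phi_\infty\in W^{1,\infty}$ because $\rho_i\in L^1\cap L^\infty$.

\medskip\noindent\textit{Item 1.} The $L^p$ bound is obtained as in \cite{Blaustein}. We have
\[
\frac{\dD}{\dD t}\|\rho\|_p^p\leq(p-1)\int(\rho_i-\rho)\rho^p\leq(p-1)\Big(\|\rho_i\|_\infty\|\rho\|_p^p-(\|\rho\|_p^p)^{\frac p{p-1}}\Big)
\]
by Jensen's inequality, so $\|\rho\|_p\leq C$. Next, $\|\rho_i\|_\infty+1/t$ is a supersolution of the equation $\partial_t\rho+E\cdot\nabla\rho-\Delta\rho=\rho(\rho_i-\rho)$, so $\|\rho\|_\infty\leq C\omega^2$. Interpolation and \eqref{K1} give the last bound. When $T=\infty$ we also get $\|\phi\|_\infty\leq C$, because $p>d/2$.

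\medskip\noindent\textit{Item 2, $\K=\T$.} We use the entropy method (see \cite{BiD}), with the convexity argument of \cite{Chizat,NWS}. Let $H(\rho|\nu)=\int\rho\ln(\rho/\nu)$, $\nu=e^{-\phi}/\int e^{-\phi}$ and $\cF=H(\rho|\rho_\infty)+\frac12\|\tilde\rho\|_{-1}^2$. Since $\phi$ is bounded, $\nu$ satisfies a logarithmic Sobolev inequality uniformly in time. Therefore
\[
\frac{\dD\cF}{\dD t}=-\int\rho\,\Big|\nabla\ln\frac\rho\nu\Big|^2\leq-cH(\rho|\nu),\qquad
H(\rho|\nu)=H(\rho_\infty|\nu)+H(\rho|\rho_\infty)+\|\tilde\rho\|_{-1}^2\geq\cF .
\]
Thus $\cF\leq Ce^{-ct}$. Pinsker's inequality and item 1 give the exponential decay of $\|\tilde\rho\|_2$.

\medskip\noindent\textit{Item 2, $\K=\R$.} Only the case $d\geq3$ needs a proof. We first find a time at which $\rho$ is small. For $0<\beta<1/2$, let
\[
\cF_\beta=\int\Big((\rho+\beta)\ln\Big(1+\frac\rho\beta\Big)-\rho\Big)+\frac12\|E\|_2^2,\qquad
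U=E\rho-\nabla\rho=-e^{-\phi}\nabla(\rho e^\phi).
\]
For $t\geq1$, the quantities $\|E\|_2$, $\|\rho\|_\infty$ and $\|\phi\|_\infty$ are bounded. Hence $0\leq\cF_\beta\leq C|\ln\beta|$ and, by Sobolev's inequality,
\[
\frac{\dD\cF_\beta}{\dD t}=-\int\frac{U\cdot(U+\beta E)}{\rho+\beta}\leq-\frac12\int\frac{|U|^2}{\rho+\beta}+\frac\beta2\|E\|_2^2\leq-c\|\rho\|_{2d/(d-2)}^2+C\beta .
\]
So $\|\rho\|^2_{2d/(d-2)}\leq C\beta|\ln\beta|$ at some time $t_\beta\in[1,1+1/\beta]$. By interpolation with the mass, $\|\rho(t_\beta)\|_2$ is as small as we wish.

Now $h=\rho/\mu$ satisfies $\mu\partial_th=\nabla\cdot(\mu\nabla h-\mu h\bK\rho)$. For $t\geq1$ and some $\vartheta>0$, this gives
\[
\frac12\frac{\dD}{\dD t}\int\mu h^2+\int\mu|\nabla h|^2\leq C\|\bK\rho\|_d\|\nabla h\|_2^2\leq C\|\rho\|_{d/2}\|\nabla h\|_2^2\leq C\|\rho\|_2^\vartheta\|\nabla h\|_2^2 .
\]
If $\beta$ is a small constant, the right-hand side is absorbed at time $t_\beta$, and then at all later times because $\int\mu h^2$ decreases. Since $\|h\|_1\leq C$, Nash's inequality yields $\|\rho\|_2^2\leq C(1+t)^{-d/2}$.

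\medskip\noindent\textit{Item 3.} We have $j=E\tilde\rho+\rho_\infty\bK\tilde\rho$, so $\|j\|_2\leq C(1+\|E\|_\infty)\|\tilde\rho\|_2$. The claims on $\|j\|_2$ and $\|\tilde\rho\|_2$ follow from items 1 and 2. The energy estimate for $\partial_t\tilde\rho-\Delta\tilde\rho=-\nabla\cdot j$ then gives $\|\nabla\tilde\rho\|_{L^2_\lambda}\leq C$. Finally, using $\nabla\cdot E=\rho-\rho_i$ and item 1,
\[
\frac{\dD}{\dD t}\|\nabla\tilde\rho\|_2^2\leq\|\nabla\cdot j\|_2^2\leq C\omega^2\|\nabla\tilde\rho\|_2^2+C\omega^4\|\tilde\rho\|_2^2 .
\]
Integrating from $\tau$ to $t$ and averaging over $\tau\in[t-\frac12\min(t,1),t]$, we get $\|\nabla\tilde\rho\|_2\leq C\omega e^{-\lambda t}$. \qed

\section{Proof of Proposition \ref{prop:opt}}\label{app:opt}
\noindent\textit{Item 1.} By \eqref{main1}, $\partial_tE^\eps\to\partial_tE$ in the sense of distributions. We conclude by \eqref{cont} with $y=\rho$ and lower semicontinuity.

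\medskip\noindent\textit{Item 2.} Here $E=\int_{-\infty}^x\rho-\frac12$ solves $\partial_tE+E\partial_xE=\partial_x^2E$. It converges to the rarefaction wave \cite{IO}, that is, $E(t,tx)\to\max(-\frac12,\min(x,\frac12))$ as $t\to\infty$. Hence $\|E(2t)-E(t)\|_2^2\geq ct$ for large $t$, and so $\int_t^{2t}\|\partial_tE\|_2^2\geq c$. The lower bound of item 1 therefore tends to infinity with $t$.

\medskip\noindent\textit{Item 3.} Take for $f_0^\eps$ the spatially homogeneous centered Maxwellian with temperature $\tau_0\in(2,p/(p-1))$. It belongs to $L^p(\cM)$. The solution is the Maxwellian with temperature $1+(\tau_0-1)e^{-2t/\eps^2}$, which is not in $L^2(\cM)$ for small $t$.

\medskip\noindent\textit{Item 4.} Set
\[
B=\eps^{-d/p},\qquad A=B\eps^2,\qquad R=A^{1/(d+3)},\qquad t_\eps=R/B=\eps^2R/A .
\]
Since $p<d/2$, both $A$ and $R$ are negative powers of $\eps$. Let $\rho_0^\eps=c_\eps+B\mathbf 1_{|x|<\eps}$, where $c_\eps\to1$ normalizes the mass. Then $\|\rho_0^\eps\|_p\leq C$ and
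\[
\|\rho_0^\eps-1\|_{-1}\leq C\|\rho_0^\eps-1\|_{2d/(d+2)}\leq CB\eps^{1+d/2}\leq C\eps .
\]
Moreover $\|E^\eps(0)\|_\infty\leq CB\eps$, and $E^\eps(0,x)=Bx/d+O(B\eps^d)$ for $|x|\leq\eps$.

We first show that the field is almost frozen on $[0,t_\eps]$. As long as $t\leq t_\eps$ and $\|E^\eps(t)-E^\eps(0)\|_\infty\leq B\eps$, the force changes velocities by at most $CR$. Formula \eqref{FK} then gives
\[
f^\eps\leq CB\,\EE\exp\big(-\tfrac12(|v|-CR-C|Y|)_+^2\big),
\]
with $Y$ a standard Gaussian vector. Thus $\|\rho^\eps\|_\infty\leq CBR^d$ and $\|J^\eps\|_\infty\leq CBR^{d+1}$. We have $\rho^\eps(t)-\rho_0^\eps=-\eps^{-1}\nabla\cdot\int_0^tJ^\eps$, so \eqref{K2} with $\ell=\eps/A$ yields
\[
\|E^\eps(t)-E^\eps(0)\|_\infty\leq C\ell BR^d+C|\ln\ell|\,\frac{t_\eps}\eps BR^{d+1}\leq CB\eps\,\frac{|\ln\eps|}R=o(B\eps).
\]
By continuity and Lemma \ref{lem:cauchy}, whose proof applies to any bounded datum in $L^2(\cM)$, the solution exists on $[0,t_\eps]$ and satisfies this bound there.

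Now consider the trajectories of \eqref{SDE} that start with $|x-\eps e_1/2|<\eps/8$ and $|v|\leq1$, and for which the noise contributes at most $1$ to the velocity on $[0,t_\eps]$. They have total probability at least $cB\eps^d$. They move by at most $CRt_\eps/\eps=o(\eps)$, so they stay in a region where $E^\eps_1\geq cB\eps$. Consequently $V_1\geq cR$ on $[t_\eps/2,t_\eps]$. For these times, the Cauchy-Schwarz inequality gives
\[
cB\eps^d\leq\int_{v_1\geq cR}f^\eps\,\dD x\,\dD v\leq\LLL{f^\eps}_2\,e^{-c'R^2}.
\]
As $e^{c'R^2}$ grows faster than any power of $1/\eps$, the claim follows. \qed

\begin{thebibliography}{99}
\bibitem{ADLT} L.~Addala, J.~Dolbeault, X.~Li and M.~L.~Tayeb, \emph{$L^2$-hypocoercivity and large time asymptotics of the linearized Vlasov-Poisson-Fokker-Planck system}, J. Stat. Phys. 184 (2021).
\bibitem{BD} C.~Bardos and P.~Degond, \emph{Global existence for the Vlasov-Poisson equation in 3 space variables with small initial data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985).
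\bibitem{BiD} P.~Biler and J.~Dolbeault, \emph{Long time behavior of solutions to Nernst-Planck and Debye-H\"uckel drift-diffusion systems}, Ann. Henri Poincar\'e 1 (2000).
\bibitem{Blaustein} A.~Blaustein, \emph{Diffusive limit of the Vlasov-Poisson-Fokker-Planck model: quantitative and strong convergence results}, SIAM J. Math. Anal. 55 (2023); arXiv:2210.10396.
\bibitem{Bouchut93} F.~Bouchut, \emph{Existence and uniqueness of a global smooth solution for the Vlasov-Poisson-Fokker-Planck system in three dimensions}, J. Funct. Anal. 111 (1993).
\bibitem{Bouchut02} F.~Bouchut, \emph{Hypoelliptic regularity in kinetic equations}, J. Math. Pures Appl. 81 (2002).
\bibitem{BDMMS} E.~Bouin, J.~Dolbeault, S.~Mischler, C.~Mouhot and C.~Schmeiser, \emph{Hypocoercivity without confinement}, Pure Appl. Anal. 2 (2020).
\bibitem{Chizat} L.~Chizat, \emph{Mean-field Langevin dynamics: exponential convergence and annealing}, Trans. Mach. Learn. Res. (2022).
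\bibitem{ChoiJung} Y.-P.~Choi and J.~Jung, \emph{A unified relative entropy framework for macroscopic limits of Vlasov-Fokker-Planck equations}, arXiv:2510.17455.
\bibitem{ChoiTse} Y.-P.~Choi and O.~Tse, \emph{Quantified overdamped limit for kinetic Vlasov-Fokker-Planck equations with singular interaction forces}, J. Differential Equations 330 (2022).
\bibitem{Degond} P.~Degond, \emph{Global existence of smooth solutions for the Vlasov-Fokker-Planck equation in 1 and 2 space dimensions}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).
\bibitem{DMS} J.~Dolbeault, C.~Mouhot and C.~Schmeiser, \emph{Hypocoercivity for linear kinetic equations conserving mass}, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{EM} N.~El Ghani and N.~Masmoudi, \emph{Diffusion limit of the Vlasov-Poisson-Fokker-Planck system}, Commun. Math. Sci. 8 (2010).
\bibitem{GH} P.~Gervais and M.~Herda, \emph{Well-posedness and long-time behavior for self-consistent Vlasov-Fokker-Planck equations with general potentials}, arXiv:2408.16468.
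\bibitem{GH2} P.~Gervais (joint work with M.~Herda), \emph{Uniform hypocoercivity and diffusive limit for Vlasov-Fokker-Planck}, slides of a talk, January 2026.
\bibitem{Goudon} T.~Goudon, \emph{Hydrodynamic limit for the Vlasov-Poisson-Fokker-Planck system: analysis of the two-dimensional case}, Math. Models Methods Appl. Sci. 15 (2005).
\bibitem{HR} M.~Herda and L.~M.~Rodrigues, \emph{Large-time behavior of solutions to Vlasov-Poisson-Fokker-Planck equations: from evanescent collisions to diffusive limit}, J. Stat. Phys. 170 (2018).
\bibitem{IO} A.~M.~Il'in and O.~A.~Oleinik, \emph{Asymptotic behavior of solutions of the Cauchy problem for some quasi-linear equations for large values of the time}, Mat. Sb. 51 (1960).
\bibitem{KS} I.~Karatzas and S.~E.~Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.
\bibitem{NWS} A.~Nitanda, D.~Wu and T.~Suzuki, \emph{Convex analysis of the mean field Langevin dynamics}, Proceedings of AISTATS (2022).
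\bibitem{PP} A.~Pascucci and S.~Polidoro, \emph{The Moser's iterative method for a class of ultraparabolic equations}, Commun. Contemp. Math. 6 (2004).
\bibitem{PS} F.~Poupaud and J.~Soler, \emph{Parabolic limit and stability of the Vlasov-Fokker-Planck system}, Math. Models Methods Appl. Sci. 10 (2000).
\bibitem{Zhong} M.~Zhong, \emph{Diffusion limit and the optimal convergence rate of the Vlasov-Poisson-Fokker-Planck system}, Kinet. Relat. Models 15 (2022); arXiv:2208.03746.
\end{thebibliography}
\end{document}
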